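\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A fixed point construction of convex surfaces]{A Fixed Point Construction of Convex Surfaces in Hyperbolic and Anti-de Sitter Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
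We give a short proof of a theorem of Mesbah: a complete conformal metric on the disc, with curvature in a compact subset of $(-1,0)$ (respectively of $(-\infty,-1)$), is induced on a convex surface of $\HH^3$ (respectively of $\AdS^3$) spanning any given Jordan curve (respectively quasi-circle) at infinity. We prescribe the curvature by Perron's method, and obtain the metric from Schauder's fixed point theorem. No group action is used, and no bound on the derivatives of the curvature is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Weyl problem asks whether every positively curved metric on the sphere is induced on a convex surface of $\R^3$. It was solved by Lewy, Nirenberg, Alexandrov and Pogorelov, and the last two also treated metrics of curvature $K>-1$ in $\HH^3$, see \cite{Pog}.

For non-compact surfaces in $\HH^3$ one can also prescribe the behaviour at infinity. Labourie \cite{Lab} constructed surfaces of prescribed curvature in hyperbolic ends. Rosenberg and Spruck \cite{RS} showed that every Jordan curve in $\partial_\infty\HH^3$ bounds convex discs of each constant curvature in $(-1,0)$. Bonsante, Danciger, Maloni and Schlenker \cite{BDMS} prescribed the gluing map between two such discs. Recently Zhao \cite{Zha} realized general metrics with $K>-1$ when the ideal boundary consists of round discs and points, and Schlenker \cite{Sch} constructed equivariant immersions with given metric and conformal structure at infinity.

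The next statement prescribes both the metric and an arbitrary curve. It is due to Mesbah \cite[Theorem 1.4]{Mes}, who assumes in addition that all derivatives of the curvature are bounded.

\begin{theorem}\label{thm:H}
Let $C\subset\partial_\infty\HH^3$ be a Jordan curve. Let $h$ be a smooth complete conformal metric on the disc $\DD$, with curvature $K_h$ in a compact subset of $(-1,0)$. Then there is a smooth isometric embedding $V:(\DD,h)\to\HH^3$ with convex image, which extends continuously to $\overline\DD$ and maps $S^1$ homeomorphically onto $C$.
\end{theorem}

In anti-de Sitter space, surfaces of prescribed curvature were constructed by Barbot, B\'eguin and Zeghib \cite{BBZ} in spatially compact quotients. Bonsante and Seppi \cite{BS18} constructed surfaces of constant curvature spanning a given curve. For the Weyl problem in compact quotients we refer to \cite{PSS}. The Lorentzian counterpart of Theorem \ref{thm:H} is \cite[Theorem 1.6]{Mes}, again stated there with bounds on all derivatives.

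\begin{theorem}\label{thm:A}
Let $C\subset\partial_\infty\AdS^3$ be a quasi-circle. Let $h$ be a smooth complete conformal metric on $\DD$, with curvature $K_h$ in a compact subset of $(-\infty,-1)$. Then there is a smooth spacelike isometric embedding $V:(\DD,h)\to\AdS^3$ with convex image, which extends continuously to $\overline\DD$ and maps $S^1$ homeomorphically onto $C$.
\end{theorem}

The argument of \cite{Mes} approximates the curve and the metric by data invariant under surface groups. It then applies the existence theorems of \cite{Lab,BBZ}, and passes to the limit using compactness theorems for isometric immersions and uniform bounds on principal curvatures. We use none of these steps, nor the constant curvature case. Our main tools are the Schwarz lemma, the interior regularity of the Monge--Amp\`ere equation in the plane, and Schauder's theorem.

As in \cite{Mes}, the starting point is that a complete conformal metric on $\DD$ with pinched negative curvature is determined by its curvature function. This can only be applied in a conformal parametrization, and the conformal structure of a surface of prescribed curvature is not known in advance. We did not find this point addressed in the approximation step of \cite{Mes}, and we settle it by a fixed point. Given a function $k$, we construct a surface spanning $C$ with extrinsic curvature $k$, uniformize it, and pull back $|K_h+1|$ to get a new function. The Schwarz lemma bounds the gradient of the new function independently of $k$, which is the compactness that Schauder's theorem requires.

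Several ingredients are borrowed. Schauder's theorem is used in a similar way for nonlinear Beltrami equations \cite{AIM}. Perron's method for Gauss curvature appears in \cite{GS}, and in viscosity form in \cite{CS}. Prescribing curvature through the hyperbolic Gauss map goes back to \cite{Lab}, and the formulas we use for it are Epstein's \cite{Eps}. Monge--Amp\`ere regularity is applied in affine charts of $\AdS^3$ in \cite{BS18}, and quasi-circles are renormalized by isometries in \cite{BDMS}. The last step of Lemma \ref{lem:grad} is a version of Alexandrov's proof that convex surfaces of bounded curvature have no isolated edges \cite{Ale}.

\section{Outline of the paper}

Section \ref{sec:pre} contains what is common to the two geometries. It ends with Proposition \ref{prop:fix}, which reduces the construction of $V$ to a prescribed curvature problem. Sections \ref{sec:H} and \ref{sec:A} solve that problem in $\HH^3$ and in $\AdS^3$. Each ends with the extension of $V$ to the boundary.

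\section{Preliminaries}\label{sec:pre}

Throughout, $M$ is either $\HH^3\subset\R^{3,1}$ or the quadric $\{\ip xx=-1\}\subset\R^{2,2}$, which double covers $\AdS^3$. We write $E$ for the identity and $B$ for the shape operator of a spacelike surface, with $B\ge0$ on convex surfaces. The Gauss equation is $K=-1+\det B$ in the first case and $K=-1-\det B$ in the second. We put $k_h=|K_h+1|$ and fix $0<a\le b$ with $a\le k_h\le b$. In the hyperbolic case we take $b<1$.

\subsection{Conformal metrics with negative curvature}

Let $h_{-1}$ be the Poincar\'e metric of $\DD$. On a domain $\Omega\subsetneq\C$, let $\delta$ denote the Euclidean distance to $\partial\Omega$. We need an elementary form of Omori's maximum principle \cite{Omo}.

\begin{lemma}\label{lem:omori}
If $w\in C^2(\Omega)$ is bounded above, there is a sequence of points along which $w\to\sup w$, $\delta|\nabla w|\to0$ and $\delta^2D^2w\le o(1)$.
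\end{lemma}

\begin{proof}
Choose $z_0$ with $w(z_0)>\sup w-\epsilon$. On the disc $|z-z_0|\le\delta(z_0)/2$, the function $w-4\epsilon|z-z_0|^2/\delta(z_0)^2$ has an interior maximum. Take this point, and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:schwarz}
Consider complete metrics with curvature in $[-\Lambda,-\Lambda^{-1}]$, of class $C^2$ in isothermal coordinates.
\begin{enumerate}
\item An open disc with such a metric $g$ has a conformal diffeomorphism $\psi$ onto $\DD$, and $\Lambda^{-1}g\le\psi^*h_{-1}\le\Lambda g$.
\item Two such conformal metrics on $\DD$ with the same curvature function are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the uniformization theorem with the Schwarz lemma of Ahlfors and Yau \cite{Ahl,Yau}. (To reduce to smooth metrics, approximate the conformal factor in the strong $C^2$ topology.) For (2), write $g_1=e^{2w}g_2$. By (1), $w$ is bounded and $g_2$ is comparable to $|dz|^2/\delta^2$. Since $\Delta_{g_2}w=|K|(e^{2w}-1)$, Lemma \ref{lem:omori} gives $w\le0$. By symmetry $w=0$.
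\end{proof}

Our surfaces will at first be only $C^{2,\alpha}$. Such a surface has $C^{2,\alpha}$ isothermal coordinates, in which its metric is $e^{2\sigma}|dz|^2$. The Gauss equation $-\Delta\sigma=(-1\pm\det B)e^{2\sigma}$ holds in the sense of distributions, as one sees by approximating the surface in $C^2$ (compare \cite{HW}). Hence $\sigma\in C^{2,\alpha}$, which is enough for Lemma \ref{lem:schwarz}.

\subsection{Convex surfaces and the Monge--Amp\`ere equation}

We view $M$ as an open subset of the sphere of rays of $\R^4$. A \emph{convex body} is a closed convex cone with non-empty interior, seen in this sphere. Its boundary $\partial A$ is always taken in $M$. Near a boundary point, in a suitable affine chart, $A$ is the epigraph of a convex function $v(y)$, $y\in\R^2$. Let $Y=(1,y,v)$, and let $\eta$ be the vector dual to the equation $(v-y\cdot Dv,Dv,-1)$ of the tangent plane. When $v$ is $C^2$, computing the two fundamental forms gives
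\begin{equation}\label{eq:MA}
\det D^2v=W(y,v,Dv)\det B,\qquad W=\mathrm{const}\cdot\frac{\ip\eta\eta^2}{\ip YY^2}.
\end{equation}
The function $W$ is smooth and non-negative, and it vanishes exactly at lightlike planes.

Let $f>0$ be a continuous function of a point of $M$ and a co-oriented plane through it. It need only be defined near the support planes of the bodies under discussion.

\begin{definition}
A convex body is an \emph{$f$-subsolution} at a boundary point if $\det D^2\varphi\ge fW$ there, for every $C^2$ function $\varphi$ touching $v$ from above at that point. It is an \emph{$f$-supersolution} there if $\det D^2\varphi\le fW$ for every $\varphi$ with $D^2\varphi>0$ touching $v$ from below. It is an \emph{$f$-solution} if it is both. When no point is named, we mean every boundary point.
\end{definition}

Here $fW$ is evaluated on the $1$-jet of $\varphi$, so these are the usual viscosity inequalities. By \eqref{eq:MA} they do not depend on the chart. We use two basic facts \cite{CIL}. Both inequalities pass to locally uniform limits of $v$ and $f$. A supremum of subsolutions is a subsolution, so an intersection of $f$-subsolutions is one if it has non-empty interior.

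\begin{lemma}\label{lem:perron}
Let $A_0\subset A_1$ be convex bodies, with $A_1$ an $f$-subsolution. Then some convex body $A$ between $A_0$ and $A_1$ is an $f$-solution at each of its boundary points that is not an extreme point of $A_0$.
\end{lemma}

\begin{proof}
Let $A$ be the intersection of all subsolutions between $A_0$ and $A_1$. It is a subsolution. Suppose that $\varphi$ violates the supersolution inequality at $x=(y_0,v(y_0))$, which is not an extreme point of $A_0$. As $D^2\varphi>0$, the point $x$ is extreme in $A$, so $x\notin A_0$. After subtracting $|y-y_0|^4$ from $\varphi$, the contact is strict. For small $\epsilon>0$, replace $v$ near $y_0$ by $\max(v,\varphi+\epsilon)$. This removes from $A$ a small cap disjoint from $A_0$. What remains is connected and locally convex, hence convex, and it is still a subsolution. This contradicts the definition of $A$.
\end{proof}

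The following local theorem is due to Alexandrov \cite{Ale} and Caffarelli \cite{Caf1,Caf2}. See \cite[Chapters 2 and 4]{Fig}, and \cite[Chapter 1]{Gut} for the equivalence of viscosity and Alexandrov solutions.

\begin{theorem}\label{thm:reg}
Let $v$ be convex on a disc in $\R^2$, with $|Dv|\le\Lambda$ and $\Lambda^{-1}\le\det D^2v\le\Lambda$ in the viscosity sense. Then $v$ is strictly convex and $C^{1,\alpha}$, where $\alpha=\alpha(\Lambda)\in(0,1)$. If moreover $\det D^2v=F$ with $F\in C^{0,\alpha}$, then $v$ is $C^{2,\alpha}$. On a smaller disc, the corresponding norms of $Dv$ are bounded in terms of $\Lambda$, the discs and, in the second case, $\|F\|_{C^{0,\alpha}}$.
\end{theorem}

\begin{corollary}\label{cor:reg}
Let $f$ be locally Lipschitz. Let $A$ be an $f$-solution near a point $x$ at which no support plane is lightlike. Then $\partial A$ is $C^{2,\alpha}$ near $x$, with $B>0$ and $\det B=f$. If $A_n\to A$ are $f_n$-solutions near $x$, where $f_n\to f$ with uniform Lipschitz bounds, then $\partial A_n\to\partial A$ in $C^2$ near $x$.
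\end{corollary}

\begin{proof}
On the support planes near $x$, the function $fW$ lies between two positive constants. So $v$ is $C^{1,\alpha}$. Then $(fW)(y,v,Dv)$ is $C^{0,\alpha}$, so $v$ is $C^{2,\alpha}$. The same bounds hold uniformly for $A_n$ when $n$ is large.
\end{proof}

\subsection{From prescribed curvature to prescribed metric}

Let $(P,g_P)$ be an oriented hyperbolic plane. We call $k:P\to[a,b]$ \emph{admissible} if it is locally Lipschitz. We write $k_n\to k$ for locally uniform convergence with locally uniform Lipschitz bounds.

\begin{proposition}\label{prop:fix}
Suppose that each admissible $k$ is assigned a $C^1$ embedding $X_k:P\to M$, with induced metric $g_k$, such that:
\begin{enumerate}
\item[(i)] the image is a complete spacelike $C^{2,\alpha}$ surface, with $B>0$ and $\det B=k\circ X_k^{-1}$;
\item[(ii)] $g_k\le L^2g_P$, with $L$ independent of $k$;
\item[(iii)] if $k_n\to k$, then $g_{k_n}\to g_k$ locally uniformly.
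\end{enumerate}
Then for some $k$ there is an isometry $\psi:(P,g_k)\to(\DD,h)$, and $V=X_k\circ\psi^{-1}$ is a smooth isometric embedding.
\end{proposition}

\begin{proof}
Fix distinct points $o,o'\in P$. Let $\psi_k:(P,g_k)\to\DD$ be the orientation-preserving conformal diffeomorphism with $\psi_k(o)=0$ and $\psi_k(o')>0$, and set
\[
T(k)=k_h\circ\psi_k .
\]
By Lemma \ref{lem:schwarz}(1) and (ii), the map $\psi_k:(P,g_P)\to(\DD,h_{-1})$ is $L'$-Lipschitz, with $L'$ independent of $k$. Let $\ell(r)$ be the Lipschitz constant of $k_h$ on the $h_{-1}$-ball of radius $L'r$ about $0$. Let $\mathcal K$ be the set of functions $P\to[a,b]$ that are $L'\ell(r)$-Lipschitz on the ball of radius $r$ about $o$, for every $r$. Then $\mathcal K$ is convex and compact for locally uniform convergence, and $T(\mathcal K)\subset\mathcal K$.

To see that $T$ is continuous, let $k_n\to k$ in $\mathcal K$. The maps $\psi_{k_n}$ form a normal family; let $\psi$ be a limit. By (iii) and completeness, the distance functions of $g_{k_n}$ converge to that of $g_k$. So $\psi$ is bi-Lipschitz from $g_k$ to $h_{-1}$. Its image is open and closed, so it is a homeomorphism onto $\DD$. It is conformal for $g_k$, since the dilatations of the $\psi_{k_n}$ with respect to $g_k$ tend to $1$ locally uniformly \cite{LV}. The normalization now gives $\psi=\psi_k$.

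By the Schauder--Tychonoff theorem, $T$ has a fixed point $k$. The metric $(\psi_k)_*g_k$ on $\DD$ is complete and conformal, and its curvature is $-1\pm k\circ\psi_k^{-1}=K_h$. By Lemma \ref{lem:schwarz}(2) it equals $h$.

Finally, if the surface is $C^{j,\alpha}$ with $j\ge2$, then so is its isothermal coordinate $V^{-1}$. As $\det B=k_h\circ V^{-1}$, the right side of \eqref{eq:MA} is $C^{j-1,\alpha}$, and linear elliptic regularity makes the surface $C^{j+1,\alpha}$. Thus $V$ is smooth.
\end{proof}

\section{Hyperbolic space}\label{sec:H}

\subsection{Horospheres and the Gauss map}

We use the upper half-space model, with $\infty\in C$. Let $\Omega\subset\C$ be a component of the complement of $C$, and let $P$ be $\Omega$ with its hyperbolic metric. The Schwarz lemma and Koebe's theorem give
\begin{equation}\label{eq:koebe}
\frac{|dz|^2}{4\delta^2}\le g_P\le\frac{4|dz|^2}{\delta^2}.
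\end{equation}
Let $A_0$ be the convex hull of $\partial_\infty\HH^3\setminus\Omega$. Define $R$ by $\tanh^2R=b$, and let $A_1$ be the intersection of the closed $R$-neighbourhoods of the half-spaces containing $A_0$. Each of these neighbourhoods has $\det B=b$ on its boundary, so $A_1$ is a $b$-subsolution.

Let $A$ be a convex body between $A_0$ and $A_1$. The \emph{Gauss map} $G$ sends a point and a co-oriented plane through it to the endpoint of the normal ray. On the support planes of $A$, co-oriented outwards, it takes values in $\Omega$. For $z\in\Omega$, let $\rho(z)$ be the Euclidean radius of the largest open horoball at $z$ disjoint from $A$. Its closure meets $A$ at one point $X(z)=(\zeta,s)\in\C\times\R_{>0}$, and
\begin{equation}\label{eq:rho}
\tfrac12e^{-R}\delta\le\rho\le\delta,\qquad \rho\le s\le2\rho,\qquad|\zeta-z|\le\rho .
\end{equation}
Indeed, $A$ lies in the $R$-neighbourhood of the exterior of the half-ball of radius $\delta(z)$ about $z$, which gives the lower bound on $\rho$. It contains the vertical lines over $C$, which gives the upper bound. It also contains the upward vertical ray from $X(z)$, so $X(z)$ lies on the upper half of the horosphere.

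Suppose that $\partial A$ is $C^2$, with first fundamental form $I$. Then $X:\Omega\to\partial A$ is a $C^1$ diffeomorphism with inverse $G$, and $\rho$ is $C^2$. Identifying tangent planes by $dX$, we have Epstein's formulas \cite{Eps}:
\begin{gather}
I\big((E+B)\cdot,(E+B)\cdot\big)=\frac{|dz|^2}{\rho^2},\qquad \nabla\rho=\frac{z-\zeta}{s},\label{eq:eps1}\\
B^*:=(E-B)(E+B)^{-1}=|\nabla\rho|^2E-2\rho\,D^2\rho .\label{eq:eps2}
\end{gather}
To check them, let $\xi(z)\in\R^{3,1}$ be the null vector with $-\ip{\xi(z)}{(\zeta,s)}=(|\zeta-z|^2+s^2)/2s$, and let $N$ be the outward normal. Then $X+N=\xi/\rho$, and differentiating gives the first formula. The other two follow by differentiating $\rho=-\ip X\xi$ twice, using $\ip{dX}\xi=0$. Note that $|\nabla\rho|\le1$ by \eqref{eq:rho}, and that $B^*$ has eigenvalues in $(-1,1]$.

\subsection{Surfaces with prescribed curvature}

\begin{lemma}\label{lem:H}
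For every admissible $k$ there is exactly one $(k\circ G)$-solution between $A_0$ and $A_1$. The corresponding maps $X_k$ satisfy the hypotheses of Proposition \ref{prop:fix}.
\end{lemma}

\begin{proof}
Since $A_0$ has no extreme point in $\HH^3$, Lemma \ref{lem:perron} gives a solution. By Corollary \ref{cor:reg}, the boundary of any solution is $C^{2,\alpha}$ with $B>0$ and $\det B=k\circ G$. It is closed in $\HH^3$, hence complete. This gives (i). By \eqref{eq:koebe}, \eqref{eq:rho} and \eqref{eq:eps1} we have $g_k\le|dz|^2/\rho^2\le16e^{2R}g_P$, which is (ii).

For uniqueness, put $m=(1+k)/(1-k)$, a bounded function with $m>1$. The equation $\det B=k$ reads $\det(E-B^*)=k\det(E+B^*)$, that is,
\[
\det(mE-B^*)=m^2-1 .
\]
Let $\rho_1,\rho_2$ come from two solutions. By \eqref{eq:rho}, $w=\log(\rho_1/\rho_2)$ is bounded. Suppose that $\sup w>0$, and put $\mu=e^{-2\sup w}<1$. Along the sequence of Lemma \ref{lem:omori}, formula \eqref{eq:eps2} gives
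\[
e^{-2w}B_1^*=B_2^*-2\rho_2^2D^2w+o(1)\ge B_2^*-o(1).
\]
Therefore
\[
mE-B_2^*+o(1)\ge\mu\,(mE-B_1^*)+(1-\mu)\,mE .
\]
On positive matrices $\sqrt{\det}$ is increasing and concave, so
\[
\sqrt{m^2-1}+o(1)\ge\mu\sqrt{m^2-1}+(1-\mu)m .
\]
This is impossible, because $m$ is bounded. Hence $\rho_1\le\rho_2$, and by symmetry $\rho_1=\rho_2$. By \eqref{eq:eps1}, and since $X(z)$ lies on the horosphere of radius $\rho(z)$, the function $\rho$ determines the surface.

If $k_n\to k$, every Hausdorff limit of the solutions for $k_n$ is a solution for $k$ between $A_0$ and $A_1$, hence is the unique one. By Corollary \ref{cor:reg} the surfaces converge locally in $C^2$. Their Gauss maps and the inverse maps $X_{k_n}$ then converge locally in $C^1$, which gives (iii).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Lemma \ref{lem:H} and Proposition \ref{prop:fix} give a smooth isometric embedding $V=X\circ\psi^{-1}$, where $X=X_k$. It remains to extend $X$ and $\psi$ to $\overline\Omega=\Omega\cup C$.

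By \eqref{eq:rho}, $|X(z)-z|\le2\delta(z)$ in the Euclidean metric. So $X$ extends continuously by the identity on $C\setminus\{\infty\}$. The same holds at $\infty$, since any other point of $C$ could have been placed there.

Next, $X:(P,g_P)\to X(P)$ is a quasi-isometry for the intrinsic distance. It is Lipschitz by (ii). Conversely, let $\gamma$ be a path of length at most $1$ in the surface, starting at height $s_0$. Its heights lie in $[s_0/e,es_0]$ and its Euclidean diameter is at most $es_0$. By \eqref{eq:rho}, $G(\gamma)$ has Euclidean diameter at most $3es_0$, and $\delta\ge s_0/(2e)$ on it. So $G(\gamma)$ is covered by a bounded number of discs of radius $s_0/(4e)$ centred on it. These have bounded $g_P$-diameter by \eqref{eq:koebe}. As $G(\gamma)$ is connected, its $g_P$-diameter is bounded too.

By Lemma \ref{lem:schwarz}(1), the homeomorphism $\psi:(P,g_P)\to(\DD,h_{-1})$ is therefore a quasi-isometry. It extends to a homeomorphism of the compactified hyperbolic planes \cite[Chapter III.H]{BH}. By Carath\'eodory's theorem the compactification of $P$ is $\overline\Omega$. Thus $V$ extends continuously and maps $S^1$ homeomorphically onto $C$.
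\end{proof}

\section{Anti-de Sitter space}\label{sec:A}

\subsection{Preliminaries on anti-de Sitter space}

We recall some standard facts from \cite{Mess,BS20}. Write $\R^{2,2}=\C^2$, with $\ip xx=|x_1|^2-|x_2|^2$. Let $P$ be the hyperbolic plane with polar coordinates $(r,\theta)$. The formula $x=(e^{i\theta}\sinh r,e^{it}\cosh r)$ identifies $M$ with $P\times\R/2\pi\mathbb Z$, with metric
\begin{equation}\label{eq:static}
g_P-\cosh^2r\,dt^2 .
\end{equation}
Conformally, $P$ is an open hemisphere. We write $\overline P$ for its closure and $d$ for the spherical distance. Entire achronal surfaces are the graphs of functions that are $1$-Lipschitz for $d$.

A quasi-circle is the graph of a quasi-symmetric homeomorphism in $\partial_\infty\AdS^3=\RP^1\times\RP^1$. It lifts to a curve, still denoted $C$, of null rays $\xi_\theta=(e^{i\theta},e^{i\tau(\theta)})$, where $\tau:\partial P\to\R$ is $1$-Lipschitz. This curve is \emph{acausal}: $\ip{\xi_\theta}{\xi_{\theta'}}<0$ for $\theta\ne\theta'$. The domain of dependence
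\[
D=\{x\in M:\ \ip x\xi<0\text{ for all }\xi\in C\}
\]
embeds in $\AdS^3$. It is the region between the graphs of the least and greatest $1$-Lipschitz extensions $u_-,u_+$ of $\tau$. Within $M$, the convex hull of $C$ lies in $D$ and projects onto $P$.

Let $A_1=\{\eta:\ip\eta\xi\le0\text{ for all }\xi\in C\}$ be the closure of $D$. Pairing $\eta$ with $\xi_\theta$ for $\theta=\arg\eta_1$ shows that
\begin{equation}\label{eq:dual}
\text{every non-zero }\eta\in A_1\text{ is timelike or lies on }C .
\end{equation}
Since $A_1$ is an intersection of half-spaces with lightlike boundary, on which $W=0$, it is an $f$-subsolution for every $f$.

Let $A_0$ be the convex hull of the graph of $u_-$ over $\overline P$, and let $A$ be a convex body between $A_0$ and $A_1$. Past-directed timelike geodesics from a point of $A$ stay in $A$ until they reach the graph of $u_-$. So $A$ is the region $u_-\le t\le u$, for some $1$-Lipschitz extension $u$ of $\tau$. We have $u>u_-$ on $P$, because $A$ contains the convex hull of $C$. We put $X(p)=(p,u(p))$ and call $\Sigma=X(P)$ the \emph{future boundary} of $A$. It contains no extreme point of $A_0$. By \eqref{eq:dual}, a support plane of $A$ is either spacelike or of the form $\xi^\perp$ with $\xi\in C$. In particular all support planes at points of $D$ are spacelike.

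\subsection{Surfaces with prescribed curvature}

The next lemma is the only place where quasi-symmetry is used.

\begin{lemma}\label{lem:grad}
Suppose that $A$ is a $b$-supersolution along $\Sigma$. Then there is $\Lambda>0$ such that
\[
|\ip\xi N|\le\Lambda\,|\ip\xi x|
\]
whenever $\xi\in C$, $x\in\Sigma$, and $N$ is the future unit normal of a spacelike support plane at $x$.
\end{lemma}

\begin{proof}
Otherwise there are $\xi_n,x_n,N_n$ violating the inequality with $\Lambda=n$. Move $(x_n,N_n)$ to $(x,N)=((0,1),(0,i))$ by isometries in the identity component, and let $A_n,C_n,\tau_n$ be the moved objects. On $C_n$ we have $\ip\cdot x\le0\le\ip\cdot N$, so $-\pi/2\le\tau_n\le0$. After extraction, $\tau_n\to\tau_\infty$ uniformly, $C_n\to C_\infty$ and $A_n\to A_\infty$. The moved rays $\xi_n$ converge to some $\xi\in C_\infty$ with $\ip\xi x=0$ and $\ip\xi N\ne0$.

The curves $C_n$ are graphs of maps with uniformly quasi-conformal extensions. A subsequence of such maps converges to a homeomorphism, or else to a constant away from one point \cite{LV}. In the second case $C_\infty$ would be the union of two lightlike lines, and $\tau_\infty$ would have oscillation $\pi$. So $C_\infty$ is the graph of a homeomorphism, and is acausal.

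Since $\tau_n\le0$, the past boundary of $A_n$ lies in $\{t\le-d(p,\partial P)\}$. Hence $A_\infty$ has non-empty interior, and it is a $b$-supersolution near each of its points with $t=0$. It has two distinct support planes $N^\perp$ and $\xi^\perp$ at $x$. They meet along a spacelike geodesic $\gamma\subset\{t=0\}$ through $x$. The ends of $\gamma$ are orthogonal to $\xi$ and differ from it, so they are not on $C_\infty$. By \eqref{eq:dual} they are not in $A_\infty$. Thus $\gamma\cap A_\infty$ is a compact segment, possibly a point.

Choose an affine chart centred at an endpoint of this segment, in which $A_\infty$ is locally the epigraph of $v$ and the two support planes are $y_3=\pm y_1$. Changing the sign of $y_2$ if necessary, we have
\[
v(0)=0,\qquad v\ge|y_1|,\qquad v(0,y_2)>0\ \text{ for }y_2>0 .
\]
Fix a small $\epsilon>0$. Take $\lambda\in(0,\epsilon)$ so small that $v(y_1,\epsilon)\ge4\lambda$ for $|y_1|\le4\lambda$. On the rectangle $|y_1|\le4\lambda$, $|y_2|\le\epsilon$, consider
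\[
\varphi=\frac{y_1^2}{32\lambda}+\lambda\Big(1+\frac{y_2}{\epsilon}\Big)^2 .
\]
Then $v-\varphi\ge-\lambda/2$ on all four sides, while $v-\varphi=-\lambda$ at the origin. So a vertical translate of $\varphi$ touches $v$ from below at an interior point. There $1/(8\epsilon^2)=\det D^2\varphi\le bW$. Since $W$ is bounded on the support planes near the origin, this fails for small $\epsilon$.
\end{proof}

We regard an admissible $k$ as a function on $M$ that does not depend on $t$.

\begin{lemma}\label{lem:A}
For every admissible $k$, exactly one convex body between $A_0$ and $A_1$ is a $k$-solution along its future boundary $\Sigma$. We have $\Sigma\subset D$, and the functions $F_\theta=\log(-\ip{\xi_\theta}\cdot)$ are Lipschitz for the induced metric of $\Sigma$, uniformly in $\theta$. The corresponding maps $X_k$ satisfy the hypotheses of Proposition \ref{prop:fix}.
\end{lemma}

\begin{proof}
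Existence follows from Lemma \ref{lem:perron}. Take any such body, and put $\Sigma'=\Sigma\cap D$. This is an open subset of $\Sigma$. By Corollary \ref{cor:reg} it is a spacelike $C^{2,\alpha}$ surface with $B>0$ and $\det B=k$. A null vector cannot be orthogonal to both $x$ and $N$, so by Lemma \ref{lem:grad} every point of $\Sigma$ with a spacelike support plane lies in $\Sigma'$.

The set $\Sigma'$ is not empty. Otherwise each $x\in\Sigma$ would have a support plane $\xi(x)^\perp$ with $\xi(x)\in C$. This plane would be unique, since the sum of two distinct points of $C$ is timelike. By uniqueness and acausality, $x\mapsto\xi(x)$ would extend to a continuous retraction of the closed disc $\Sigma\cup C$ onto $C$, which is impossible.

Since $\xi_\theta$ is null, on $\Sigma'$ we have $|\nabla\ip{\xi_\theta}\cdot|^2=\ip{\xi_\theta}x^2+\ip{\xi_\theta}N^2$. So Lemma \ref{lem:grad} gives $|\nabla F_\theta|\le1+\Lambda$. By \eqref{eq:static}, $X$ does not increase lengths. Hence the functions $F_\theta\circ X$ stay bounded, uniformly in $\theta$, on any half-open segment of finite length in $X^{-1}(\Sigma')$. The end of such a segment is therefore also in $X^{-1}(\Sigma')$, and $\Sigma'=\Sigma$.

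As $x\in\Sigma$ tends to the ideal point $\xi_{\theta'}$, the vector $x/\cosh r$ tends to $\xi_{\theta'}$. By acausality,
\begin{equation}\label{eq:proper}
F_\theta(x)\to+\infty\quad\text{as }x\to\xi_{\theta'},\ \theta'\ne\theta .
\end{equation}
So $\max(F_0,F_\pi)$ is a proper Lipschitz function on $\Sigma$, and $\Sigma$ is complete. This proves (i), and (ii) holds with $L=1$.

For uniqueness, let $u_1,u_2$ describe two solutions. They agree on $\partial P$. Suppose that $m=\max(u_1-u_2)>0$. Translation in $t$ is an isometry preserving $k$, so the graph of $u_2+m$ solves the same equation as that of $u_1$, and touches it from one side. In an affine chart at a contact point, the difference of the two solutions of \eqref{eq:MA} satisfies a linear uniformly elliptic equation with bounded coefficients. By Hopf's strong maximum principle it vanishes near that point. So the contact set is open, as well as compact and non-empty, which is absurd. Hence $u_1\le u_2$, and by symmetry $u_1=u_2$.

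Finally, if $k_n\to k$, every limit of the solutions for $k_n$ is the solution for $k$. Its future boundary has no lightlike support plane, so Corollary \ref{cor:reg} gives (iii).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:A} and Proposition \ref{prop:fix} give a smooth isometric embedding $V=X\circ\psi^{-1}$ into $D$, and hence into $\AdS^3$. The graph map $X=X_k$ extends continuously to $\overline P$, sending $\partial P$ homeomorphically onto $C$. It remains to extend $\psi$ to a homeomorphism $\overline P\to\overline\DD$.

The curve $c_\theta:r\mapsto X(r,\theta)$ lies in the subspace $\R e^{i\theta}\times\C$, which has signature $(1,2)$ and contains $\xi_\theta$. Let $e$ be its unit tangent and $n$ its unit normal in that subspace. Since $\xi_\theta$ is null, $\ip{\xi_\theta}e^2=\ip{\xi_\theta}x^2+\ip{\xi_\theta}n^2$. So $|dF_\theta(e)|\ge1$. Also $F_\theta\to-\infty$ along $c_\theta$, because $-\ip{\xi_\theta}{c_\theta(r)}\le\cosh r-\sinh r$. The $F_\theta$ are uniformly Lipschitz, so the curves $c_\theta$, parametrized by arc length, are uniform quasi-geodesic rays of $\Sigma$. By Lemma \ref{lem:schwarz}(1), the curves $r\mapsto\psi(r,\theta)$ trace uniform quasi-geodesic rays of $(\DD,h_{-1})$, all starting at one point $q$.

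By the Morse lemma \cite[Chapter III.H]{BH}, each of these rays has an endpoint $\beta(\theta)\in S^1$. Let $r_j\to\infty$ and $\theta_j\to\theta$. For each fixed $r$, the geodesics from $q$ to $\psi(r_j,\theta_j)$ eventually pass within a uniform distance of $\psi(r,\theta)$, and so does the geodesic from $q$ to $\beta(\theta)$. Hence $\psi(r_j,\theta_j)\to\beta(\theta)$, and $\beta$ extends $\psi$ continuously to $\overline P$.

If $\theta'\ne\theta$, the Lipschitz function $F_\theta$ is bounded above on $c_\theta$ and tends to $+\infty$ along $c_{\theta'}$, by \eqref{eq:proper}. The two rays are thus not at finite Hausdorff distance, and $\beta(\theta)\ne\beta(\theta')$. The extension of $\psi$ is a continuous injection of the compact set $\overline P$ into $\overline\DD$, and its image contains $\DD$. It is therefore a homeomorphism onto $\overline\DD$.
\end{proof}

\begin{remark}
In both theorems $V(0)=X_k(o)$, where $o\in P$ can be chosen freely. If $K_h$ attains its maximum only at $0$, then the surface $V(\DD)$ determines $o$. In that case infinitely many distinct surfaces, all on the same side of the convex hull of $C$, realize $h$ and span $C$. So the answer to \cite[Questions 1.5 and 1.7]{Mes}, which ask whether there are exactly two, is negative.
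\end{remark}

\end{document}
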